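\documentclass[a4paper,leqno]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\N}{\mathbb{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}

\title{Well-Quasi-Ordering Eulerian Digraphs:\\ Bounded Carving Width without Linked Carvings}
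\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cavallaro, Kawarabayashi and Kreutzer that Eulerian digraphs of bounded carving width are well-quasi-ordered by strong immersion. The proof covers the strongest form of the theorem, in which the digraphs are rooted in cuts and the vertices carry labels, orderings of their edges and well-linked routing restrictions. The earlier proof depends on linked carvings and on the Robertson--Seymour lemma on trees. We use neither. We run a minimal bad sequence argument directly on vertex sets, choose the resulting sequence to have cuts as large as possible, and reach a contradiction by splitting each of its terms once. Besides elementary facts on well-quasi-orders, the only external tool is Menger's theorem.
\end{abstract}

\section{Introduction}

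A reflexive and transitive relation $\preceq$ is a \emph{well-quasi-order} if every infinite sequence $q_1,q_2,\dots$ has two terms $q_i\preceq q_j$ with $i<j$. Kruskal \cite{Kru60} showed that topological containment is such a relation on finite trees, and Nash-Williams \cite{NW63} reproved this with his minimal bad sequence argument. Robertson and Seymour \cite{RS90} carried the argument over to minors of graphs of bounded treewidth. Their method has two parts. One first finds a decomposition that is \emph{linked}, meaning that it displays the connectivity between its own separations (see Thomas \cite{Tho90}). One then applies a \emph{lemma on trees}, which strengthens Kruskal's theorem. Geelen, Gerards and Whittle \cite{GGW02} adapted both parts to branch-width, and their version has been reused in other settings, for instance by Oum \cite{Oum12}.

\paragraph{Eulerian Digraphs.}
An \emph{immersion} represents the vertices of one graph by distinct vertices of another, and its edges by edge-disjoint trails. It is \emph{strong} if these trails do not pass through the representing vertices. Immersion well-quasi-orders undirected graphs \cite{RS10}, but not digraphs, where long alternating paths give antichains \cite{LM23}. For \emph{Eulerian} digraphs, in which every vertex has equal in- and out-degree, Cavallaro, Kawarabayashi and Kreutzer proved the following (\cite[Theorem~1.5]{CKK26}, and earlier in \cite{CKK25}).

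\begin{theorem}\label{thm:intro}
For every $k\in\N$, strong immersion is a well-quasi-order on the Eulerian digraphs of carving width at most $k$.
\end{theorem}

If loops are ignored, a class has bounded carving width exactly when it has bounded maximum degree and bounded treewidth \cite{Bie90}. So the theorem can also be stated as follows.

\begin{theorem}\label{thm:intro2}
For all $k,\Delta\in\N$, strong immersion is a well-quasi-order on the Eulerian digraphs of treewidth at most $k$ and maximum degree at most $\Delta$.
\end{theorem}

The main theorem of \cite{CKK26} is stronger. It concerns \emph{well-linked $\Omega$-knitworks}, which are rooted Eulerian digraphs whose vertices may carry a label, an ordering of their edges, and a list of the permitted ways to route through them. We state it as Theorem~\ref{thm:main} and prove it in full.

\paragraph{Linked Carvings.}
The proof in \cite{CKK26} follows the method described above. It takes from \cite{GGW02} the existence of linked carvings and the lemma on cubic trees. To apply them, it develops operations that cut knitworks apart and reassemble them, proves decomposition theorems for these operations, and chooses compatible orderings for all cuts of a carving. Lunel and Maria \cite{LuM25} independently obtained a related result for plane graphs and their directed medial graphs, also by way of linked carvings. We know of no earlier proof of Theorem~\ref{thm:intro} that avoids them.

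\paragraph{Critical Sequences.}
Our proof compares arbitrary vertex sets instead of the sets displayed by a decomposition. The \emph{order} of a set is the number of edges with exactly one end in it. A set $Y\subseteq X$ is \emph{linked in $X$} if no set between $Y$ and $X$ has smaller order than $Y$. A set is \emph{robust} if it cannot be split into two sets of smaller order. We use the carving width only to see that degrees are at most $k$ and that robust sets have order at most $3k$.

If the theorem fails, Nash-Williams' argument yields a \emph{critical} sequence. This is a bad sequence of robust sets $X_i$ of equal order whose proper linked subsets are well-quasi-ordered. We take one of maximum order. From each $X_i$ we remove a maximal proper robust subset $B_i$ that is a single vertex or is linked in $X_i$. The $B_i$ are well-quasi-ordered, so the remainders $X_i\setminus B_i$ are not, and inside them we find a second critical sequence. Its order is no larger than that of the first. One uncrossing then shows that its terms are linked in the $X_i$, which is a contradiction.

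\paragraph{Earlier Ideas.}
Knitworks are due to \cite{CKK26}, and our gluing and routing lemmas (Lemmas~\ref{lem:glue} and~\ref{lem:route}) are shorter counterparts of results proved there. Minimal bad sequences are due to Nash-Williams, and applying them to cuts of least order goes back to the lemma on trees \cite{RS90,GGW02}. Robust sets come from Robertson and Seymour \cite{RS91}. Korhonen \cite{Kor24,Kor25} uses them algorithmically and calls them well-linked. Lemma~\ref{lem:mincut} is \cite[Lemma~6.10]{Kor24}, Lemma~\ref{lem:3k} is the usual balanced cut argument (compare \cite{Kor25}), and Lemmas~\ref{lem:trans} and~\ref{lem:split} are routine uncrossings. We prove all of these. What we believe to be new is Lemma~\ref{lem:key} together with the choice of a critical sequence of maximum order. These two steps replace both linked carvings and the lemma on trees.

\medskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:knit} states the main theorem and defines a quasi-order on vertex sets. Sections~\ref{sec:robust} and~\ref{sec:frame} contain the argument just outlined, and Section~\ref{sec:final} deduces the theorems. What we call a trail is called a path in \cite{CKK26}.

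\section{Preliminaries}\label{sec:prelim}

\subsection{Well-Quasi-Ordering}

An infinite sequence $(q_i)$ in a quasi-order is \emph{bad} if $q_i\not\preceq q_j$ for all $i<j$, and it is a \emph{chain} if $q_i\preceq q_j$ for all $i<j$. A set is well-quasi-ordered if it contains no bad sequence. We use the following standard facts.

\begin{observation}\label{obs:wqo}
Every infinite sequence in a well-quasi-ordered set has an infinite subsequence that is a chain. Finite unions of well-quasi-ordered subsets of a quasi-order are well-quasi-ordered, and so are finite products of well-quasi-orders, ordered componentwise.
\end{observation}

Note that a bad sequence has only finitely many terms in any well-quasi-ordered set.

\subsection{Immersions}

Digraphs are finite, may have loops and parallel edges, and need not be connected. A \emph{trail} is a sequence $(e_1,\dots,e_r)$ of $r\ge1$ distinct edges with $\head(e_p)=\tail(e_{p+1})$ for $1\le p<r$. For such $p$, the vertex $\head(e_p)$ is an \emph{internal vertex} of the trail, and $(e_p,e_{p+1})$ is a \emph{transition} at that vertex. The trail \emph{starts} at $\tail(e_1)$ and \emph{ends} at $\head(e_r)$.

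\begin{definition}[Strong Immersion]
A \emph{strong immersion} $\gamma$ of $H$ in $G$ maps $V(H)$ injectively to $V(G)$ and maps the edges of $H$ to pairwise edge-disjoint trails of $G$. The trail $\gamma(e)$ must start at $\gamma(\tail(e))$, end at $\gamma(\head(e))$, and have no internal vertex in $\gamma(V(H))$.
\end{definition}

Whenever $\gamma$ assigns trails to edges, $M_\gamma(w)$ denotes the set of all transitions of these trails at $w$.

\subsection{Induced Cuts and Carvings}

Let $X\subseteq V(G)$. An edge \emph{enters} $X$ if its head is in $X$ and its tail is not, and it \emph{leaves} $X$ in the opposite case. We write $\rho^-(X)$ and $\rho^+(X)$ for the sets of entering and leaving edges, and $\rho(X)$ for their union. The \emph{order} of $X$ is $\delta(X)=|\rho(X)|$. We write $\rho(v)$ for $\rho(\{v\})$, and so on. If $G$ is Eulerian, then exactly $\delta(X)/2$ edges enter $X$. For all $A,B\subseteq V(G)$, counting edges gives
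\begin{align}
\delta(A)+\delta(B)&\ge\delta(A\cap B)+\delta(A\cup B),\label{eq:sub}\\
\delta(A)+\delta(B)&\ge\delta(A\setminus B)+\delta(B\setminus A).\label{eq:pos}
\end{align}

\begin{theorem}[Menger; see \cite{BJG09}]\label{thm:menger}
Let $x,y$ be distinct vertices of a digraph. If at least $t$ edges enter every vertex set that contains $y$ but not $x$, then there are $t$ edge-disjoint directed paths from $x$ to $y$.
\end{theorem}

\begin{definition}[Linked Subsets]
A set $Y\subseteq X$ is \emph{linked in $X$} if $\delta(W)\ge\delta(Y)$ whenever $Y\subseteq W\subseteq X$. In particular, $\delta(Y)\le\delta(X)$ in this case.
\end{definition}

\begin{lemma}\label{lem:trans}
If $Z$ is linked in $Y$ and $Y$ is linked in $X$, then $Z$ is linked in $X$.
\end{lemma}
\begin{proof}
Let $Z\subseteq W\subseteq X$. Then $\delta(W\cup Y)\ge\delta(Y)$, so \eqref{eq:sub} gives $\delta(W)\ge\delta(W\cap Y)\ge\delta(Z)$.
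\end{proof}

\begin{definition}[Carving]
A \emph{carving} of $G$ is a tree $T$ whose vertices have degree one or three, together with an injection of $V(G)$ into the leaves of $T$. Deleting an edge of $T$ leaves two subtrees. The set of vertices of $G$ sent into one such subtree is a \emph{side} of the carving. The \emph{carving width} of $G$ is the least $k$ such that, in some carving, all sides have order at most $k$.
\end{definition}
\begin{remark}
Every single vertex is a side. So a loopless digraph of carving width at most $k$ has maximum degree at most $k$.
\end{remark}

\section{Knitworks}\label{sec:knit}

\subsection{$\Omega$-Knitworks}

We recall the definitions from \cite{CKK26} that are needed to state the main theorem. Throughout, $\Omega$ is a well-quasi-order with relation $\le_\Omega$.

\begin{definition}[Links]
Let $v$ be a vertex of a loopless digraph with $|\rho^-(v)|=|\rho^+(v)|$. A \emph{matching at $v$} is a subset of $\rho^-(v)\times\rho^+(v)$ in which no edge occurs twice. It is \emph{perfect} if every edge of $\rho(v)$ occurs. A \emph{link at $v$} is a set of matchings at $v$ that is closed under taking subsets. A link is \emph{well-linked} if, for all (possibly empty) sets $S\subseteq\rho^-(v)$ and $S'\subseteq\rho^+(v)$ of equal size, it contains a perfect matching that matches $S$ onto $S'$. The \emph{free link} consists of all matchings at $v$, and is well-linked.
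\end{definition}

\begin{definition}[$\Omega$-Knitworks]
An \emph{$\Omega$-knitwork $\GGG$ of index $\ell$} consists of the following.
\begin{enumerate}[label=(\roman*)]
\item A loopless digraph $G$ with disjoint non-empty \emph{root sets} $X_1,\dots,X_\ell\subsetneq V(G)$. Each root set, and each vertex outside the root sets, is entered by as many edges as leave it.
\item An ordering $\pi(X_i)$ of $\rho(X_i)$ for each $i$.
\item Partial maps $\mu,\m,\Phi$ on the vertices outside the root sets, with $\dom(\m)\subseteq\dom(\mu)$. Here $\mu(v)$ is an ordering of $\rho(v)$, $\m(v)$ is a link at $v$, and $\Phi(v)\in\Omega$ is the \emph{label} of $v$.
\end{enumerate}
We call $\GGG$ \emph{well-linked} if all its links are. The \emph{torso} $G^*$ is the Eulerian digraph obtained by contracting each $X_i$ to a vertex $x_i$ and deleting the resulting loops. The \emph{carving width} of $\GGG$ is the maximum of $|X_1|,\dots,|X_\ell|$ and the carving width of $G^*$.
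\end{definition}
\begin{remark}
Our links are the \emph{reliable} links of \cite{CKK26}. That paper also assumes that $G$ is connected and that each vertex in a root set is Eulerian or has degree one. We need neither assumption.
\end{remark}

\begin{definition}[Knitwork Immersion]\label{def:imm}
Let $\GGG$ be as above. Let $\HHH$ be an $\Omega$-knitwork of the same index, with digraph $H$, root sets $A_1,\dots,A_\ell$ and partial maps $\nu,\n,\Psi$. A \emph{stable strong immersion} of $\HHH$ in $\GGG$ is a strong immersion $\gamma$ of $H$ in $G$ such that the following hold for all $i$ and all $v\in V(H)$.
\begin{enumerate}[label=(K\arabic*)]
\item $v\in A_i$ if and only if $\gamma(v)\in X_i$. Moreover $\delta(A_i)=\delta(X_i)$, and the trail of the $p$-th edge of $\pi(A_i)$ contains the $p$-th edge of $\pi(X_i)$ and no other edge of $\rho(X_i)$.
\item $v\in\dom(\nu)$ if and only if $\gamma(v)\in\dom(\mu)$, and $v\in\dom(\n)$ if and only if $\gamma(v)\in\dom(\m)$.
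\item If $v\in\dom(\nu)$, then $v$ and $\gamma(v)$ have equal degree, and the trail of the $p$-th edge of $\nu(v)$ contains the $p$-th edge of $\mu(\gamma(v))$.
\item $M_\gamma(w)\in\m(w)$ for every $w\in\dom(\m)\setminus\gamma(\dom(\n))$.
\item If $v\in\dom(\n)$, then identifying the edges of $\nu(v)$ and $\mu(\gamma(v))$ by position turns every matching of $\n(v)$ into a matching of $\m(\gamma(v))$.
\item If $v\in\dom(\Psi)$, then $\gamma(v)\in\dom(\Phi)$ and $\Psi(v)\le_\Omega\Phi(\gamma(v))$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Omega$ be a well-quasi-order and let $k,\ell\ge1$. In every infinite sequence $\GGG_1,\GGG_2,\dots$ of well-linked $\Omega$-knitworks of index $\ell$ and carving width at most $k$, there are $i<j$ such that $\GGG_i$ has a stable strong immersion in $\GGG_j$.
\end{theorem}
\begin{remark}
This is \cite[Theorem~5.9]{CKK26}. It implies \cite[Theorem~5.8]{CKK26}, where the immersion may first pass to a sub-knitwork of $\GGG_j$.
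\end{remark}

\subsection{Ordering Pieces}

The root sets will be absorbed into labels in Section~\ref{sec:final}. Until then we work with simpler objects. A \emph{plain $\Omega$-knitwork} is a loopless Eulerian digraph in which every vertex $v$ has an ordering $\mu(v)$ of $\rho(v)$, a well-linked link $\m(v)$ and a label $\Phi(v)\in\Omega$. The \emph{$p$-th edge at $v$} is the edge in position $p$ of $\mu(v)$. The \emph{shape} of $v$ consists of its degree, the set of positions of the edges leaving $v$, and the link $\m(v)$ with every edge replaced by its position.

From here to the end of Section~\ref{sec:frame}, fix a sequence $G_1,G_2,\dots$ of pairwise disjoint plain $\Omega$-knitworks of carving width at most $k$. A \emph{piece} is any subset of some $V(G_i)$. For a piece $X$, let $E(X)$ be the set of edges with at least one end in $X$.

\begin{definition}[Embedding]\label{def:emb}
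An \emph{embedding} $\gamma\colon X\to X'$ of pieces maps $X$ injectively to $X'$ and maps the edges of $E(X)$ to pairwise edge-disjoint trails. These trails have their edges in $E(X')$ and their internal vertices in $X'\setminus\gamma(X)$, and the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item Each $v\in X$ has the same shape as $\gamma(v)$, and $\Phi(v)\le_\Omega\Phi(\gamma(v))$. If $e$ is the $p$-th edge at $v$, then the $p$-th edge at $\gamma(v)$ is the first edge of $\gamma(e)$ when $e$ leaves $v$, and the last edge of $\gamma(e)$ when $e$ enters $v$.
\item $\delta(X)=\delta(X')$. If $e$ enters $X$, then the first edge of $\gamma(e)$ enters $X'$. If $e$ leaves $X$, then the last edge of $\gamma(e)$ leaves $X'$. In either case this edge is denoted by $\partial\gamma(e)$.
\item $M_\gamma(w)\in\m(w)$ for every $w\in X'\setminus\gamma(X)$.
\end{enumerate}
We write $X\preceq X'$ if there is an embedding $X\to X'$.
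\end{definition}
\begin{remark}
As the trails are edge-disjoint, $\partial\gamma\colon\rho(X)\to\rho(X')$ is injective, and hence bijective. So an edge of $\rho(X')$ lies on $\gamma(e)$ only if $e\in\rho(X)$ and that edge is $\partial\gamma(e)$. We do not fix orderings of $\rho(X)$ and $\rho(X')$.
\end{remark}

\begin{lemma}\label{lem:compose}
Embeddings $\gamma\colon X\to X'$ and $\eta\colon X'\to X''$ compose to an embedding $\eta\gamma\colon X\to X''$ with $\partial(\eta\gamma)=\partial\eta\circ\partial\gamma$. Since the identity is an embedding, $\preceq$ is a quasi-order.
\end{lemma}
\begin{proof}
Compose the vertex maps, and obtain $\eta\gamma(e)$ from $\gamma(e)$ by replacing each edge $f$ by $\eta(f)$. If $(f,g)$ is a transition of $\gamma(e)$ at $u$, then by (E1) the trail $\eta(f)$ ends and $\eta(g)$ starts at $\eta(u)$, with the edges in the same positions as $f$ and $g$. So we obtain edge-disjoint trails with internal vertices in $X''\setminus\eta\gamma(X)$. Conditions (E1) and (E2) and the formula for $\partial(\eta\gamma)$ follow by applying (E1) and (E2) first to $\gamma$ and then to $\eta$.

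For (E3), let $w\in X''\setminus\eta\gamma(X)$. If $w=\eta(u)$, then no trail of $\eta$ passes through $w$, so $M_{\eta\gamma}(w)$ is the copy by positions of $M_\gamma(u)\in\m(u)$. It lies in $\m(w)$ because $u$ and $w$ have the same shape. If $w\notin\eta(X')$, then $M_{\eta\gamma}(w)\subseteq M_\eta(w)\in\m(w)$.
\end{proof}

\begin{observation}\label{obs:single}
The one-vertex pieces are well-quasi-ordered by $\preceq$.
\end{observation}
\begin{proof}
Degrees are at most $k$, so there are finitely many shapes. If $v$ and $w$ have the same shape and $\Phi(v)\le_\Omega\Phi(w)$, then sending the $p$-th edge at $v$ to the $p$-th edge at $w$ embeds $\{v\}$ in $\{w\}$.
\end{proof}

\subsection{Gluing}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\AAA$ and $\BBB$ be well-quasi-ordered families of pieces. Then the pieces of the form $A\cup B$ with $A\in\AAA$, $B\in\BBB$ and $A\cap B=\emptyset$ are well-quasi-ordered.
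\end{lemma}
\begin{proof}
Consider a sequence $(A_i\cup B_i)$ of such pieces. By Observation~\ref{obs:wqo} we may assume that $(A_i)$ and $(B_i)$ are chains. Fix embeddings between consecutive terms, and for $i\le j$ let $\alpha_{ij}\colon A_i\to A_j$ and $\beta_{ij}\colon B_i\to B_j$ be their compositions. The set
\[
\{(e,f)\in\rho(A_1)\times\rho(B_1) : \partial\alpha_{1i}(e)=\partial\beta_{1i}(f)\}
\]
takes finitely many values as $i$ varies, so it is the same for two indices $i<j$. Write $A,B,A',B',\alpha,\beta$ for $A_i,B_i,A_j,B_j,\alpha_{ij},\beta_{ij}$. By Lemma~\ref{lem:compose}, all $e\in\rho(A)$ and $f\in\rho(B)$ satisfy
\begin{equation}\label{eq:match}
e=f\iff\partial\alpha(e)=\partial\beta(f).
\end{equation}

We embed $A\cup B$ in $A'\cup B'$. Let $\gamma$ agree with $\alpha$ on $A$ and on $E(A)\setminus E(B)$, and with $\beta$ on $B$ and on $E(B)\setminus E(A)$. If $e$ goes from $A$ to $B$, then by \eqref{eq:match} the last edge of $\alpha(e)$ is the first edge of $\beta(e)$. Let $\gamma(e)$ be these two trails merged along that edge. Treat the edges from $B$ to $A$ symmetrically.

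A common edge of $\alpha(e)$ and $\beta(f)$ lies in $\rho(A')\cap\rho(B')$, so it equals both $\partial\alpha(e)$ and $\partial\beta(f)$, and then $e=f$. Hence the $\gamma(e)$ are pairwise edge-disjoint trails. Their transitions are those of $\alpha$, which lie in $A'\setminus\alpha(A)$, and those of $\beta$, which lie in $B'\setminus\beta(B)$. So the condition on internal vertices, (E1) and (E3) are inherited. By \eqref{eq:match}, the maps $\partial\alpha$ and $\partial\beta$ restrict to bijections $\rho(A)\setminus\rho(B)\to\rho(A')\setminus\rho(B')$ and $\rho(B)\setminus\rho(A)\to\rho(B')\setminus\rho(A')$. Since $\rho(A\cup B)$ is the symmetric difference of $\rho(A)$ and $\rho(B)$, and likewise for $A'\cup B'$, this gives (E2).
\end{proof}

\subsection{Routing}

\begin{lemma}[Routing]\label{lem:route}
If $Y$ is linked in a piece $X$ and $\delta(Y)=\delta(X)$, then $Y\preceq X$.
\end{lemma}
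\begin{proof}
Let $\delta(X)=2t$ and $U=X\setminus Y$. At least $t$ edges enter every set between $Y$ and $X$. Hence there are $t$ edge-disjoint paths that start outside $X$, end in $Y$ and have all internal vertices in $U$. For $t>0$ this is Theorem~\ref{thm:menger}, applied after contracting $Y$ and the complement of $X$. Colour the edges of these paths red and all other edges blue. No red edge has its tail in $Y$. Every edge entering $Y$ is red, because there are only $t$ of them.

At each $w\in U$, as many red edges enter as leave. As $\m(w)$ is well-linked, it contains a perfect matching $M_w$ that pairs red with red and blue with blue. Following the matchings $M_w$ partitions $E(X)$ into monochromatic trails of two kinds. Those of the first kind close up inside $U$. Those of the second kind start and end outside $U$ and have all internal vertices in $U$. Every $e\in E(Y)$ lies on a trail of the second kind, which we call $\gamma(e)$.
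\begin{itemize}
\item If $e$ has both ends in $Y$, then $\gamma(e)=(e)$.
\item If $e$ enters $Y$, then $e$ is the last edge of $\gamma(e)$. This trail is red, so it does not start in $Y$. It therefore starts outside $X$.
\item If $e$ leaves $Y$, then $e$ is the first edge of $\gamma(e)$. This trail is blue, so it has no edge entering $Y$. It therefore ends outside $X$.
\end{itemize}
In each case $e$ is the only edge of $E(Y)$ on $\gamma(e)$, so the trails $\gamma(e)$ are pairwise edge-disjoint. With $\gamma(v)=v$ for $v\in Y$, the three cases give (E1) and (E2). Finally, (E3) holds because $M_\gamma(w)\subseteq M_w$.
\end{proof}

\section{Decomposition Lemmas for Pieces}\label{sec:robust}

This section concerns only the function $\delta$.

\subsection{Robust Pieces}

\begin{definition}[Robust]
A piece $X$ is \emph{robust} if $\max\{\delta(A),\delta(X\setminus A)\}\ge\delta(X)$ for every $A\subseteq X$.
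\end{definition}
\begin{remark}
One-vertex pieces are robust.
\end{remark}

\begin{lemma}\label{lem:3k}
Every robust piece has order at most $3k$.
\end{lemma}
\begin{proof}
Let $X\subseteq V(G_i)$ have order $d>3k$, and take a carving of $G_i$ whose sides have order at most $k$. For $S\subseteq V(G_i)$, let $\omega(S)$ be the number of edges of $\rho(X)$ with an end in $X\cap S$. This weight is additive, its total is $d$, and each vertex has weight at most $k$. Of two complementary sides, one has weight more than $k$. Among all sides of weight more than $k$, choose $S$ with the smallest subtree. That subtree is not a single leaf, so $S$ is the union of two sides with smaller subtrees. Thus $k<\omega(S)\le2k$, and
\[
\delta(X\cap S)\le\omega(S)+\delta(S)\le3k<d,\qquad
\delta(X\setminus S)\le d-\omega(S)+\delta(S)<d .
\]
So $X$ is not robust.
\end{proof}

\begin{lemma}\label{lem:mincut}
Let $Y$ be a robust subset of a piece $X$, and let $W$ have minimum order subject to $Y\subseteq W\subseteq X$. Then $W$ is robust and linked in $X$.
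\end{lemma}
\begin{proof}
By minimality, $W$ is linked in $X$. Partition $W$ into $A$ and $B$. As $Y$ is robust, we may assume that $\delta(Y\cap A)\ge\delta(Y)$. Then \eqref{eq:sub} gives $\delta(A)\ge\delta(Y\cup A)\ge\delta(W)$.
\end{proof}

\subsection{Splitting Pieces}

\begin{lemma}\label{lem:split}
A piece $X$ that is not robust can be partitioned into two proper subsets that are both linked in $X$.
\end{lemma}
\begin{proof}
Among the partitions of $X$ into sets $A,B$ of order less than $\delta(X)$, choose one with $\delta(A)+\delta(B)$ minimum. Both sets are proper subsets of $X$. Suppose that $A\subseteq W\subseteq X$ and $\delta(W)<\delta(A)$. Applying \eqref{eq:pos} to $W$ and $B$ gives $\delta(W)+\delta(B)\ge\delta(A)+\delta(X\setminus W)$, so $\delta(X\setminus W)<\delta(B)$. Then the partition into $W$ and $X\setminus W$ contradicts our choice. Hence $A$ is linked in $X$, and by symmetry so is $B$.
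\end{proof}

A robust piece need not split into two linked subsets. The next lemma is our substitute.

\begin{lemma}\label{lem:key}
Every piece $X$ with $|X|\ge2$ has a non-empty robust proper subset $B$ such that
\begin{enumerate}[label=(\roman*)]
\item $B$ has one vertex or is linked in $X$, and
\item every robust set $Y$ that is linked in $X\setminus B$ and satisfies $\delta(Y)\le\delta(X)$ is linked in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be inclusion-wise maximal among the non-empty robust proper subsets of $X$ that satisfy (i). Such subsets exist, since any single vertex is one. Let $Y$ be as in (ii), and suppose that $Y$ is not linked in $X$. Choose $W$ of minimum order subject to $Y\subseteq W\subseteq X$. Then $\delta(W)<\delta(Y)\le\delta(X)$, and in particular $Y\neq\emptyset$.

As $Y$ is linked in $X\setminus B$, we have $\delta(W\setminus B)\ge\delta(Y)>\delta(W)$. By \eqref{eq:pos}, it follows that $\delta(B\setminus W)<\delta(B)$. As $B$ is robust, $\delta(B\cap W)\ge\delta(B)$. By \eqref{eq:sub}, it follows that $\delta(B\cup W)\le\delta(W)$.

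So $B\cup W$ also has minimum order among the sets between $Y$ and $X$. By Lemma~\ref{lem:mincut} it is robust and linked in $X$. It differs from $X$ because its order is smaller, and it strictly contains $B$ because it contains $Y$. This contradicts the maximality of $B$.
\end{proof}

\section{A Framework for Ordering Pieces}\label{sec:frame}

We now prove that all families of pieces of bounded order are well-quasi-ordered. The only properties of the quasi-order $\preceq$ that we use are Observation~\ref{obs:single} and Lemmas~\ref{lem:glue} and~\ref{lem:route}. A sequence of pieces has \emph{order $d$} if all its terms have order $d$. A bad sequence of pieces of bounded order has a bad subsequence of some order $d$.

\begin{definition}[Critical Sequence]
A bad sequence of pieces is \emph{critical} if its terms are robust and have equal order, and the family of all proper linked subsets of its terms is well-quasi-ordered.
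\end{definition}
\begin{remark}
Every infinite subsequence of a critical sequence is critical.
\end{remark}

\begin{lemma}\label{lem:critical}
Let $\XXX$ be a family of pieces of bounded order that is not well-quasi-ordered. Then there is a critical sequence each of whose terms is linked in a member of $\XXX$.
\end{lemma}
\begin{proof}
Let $\YYY$ be the family of all pieces that are linked in a member of $\XXX$. It contains $\XXX$ and has bounded order. Let $d$ be least such that $\YYY$ contains a bad sequence of order $d$. Choose $Y_1,Y_2,\dots$ in turn, each time with $|Y_n|$ minimum subject to $Y_1,\dots,Y_n$ being the start of a bad sequence of order $d$ in $\YYY$. Then $(Y_n)$ is bad. Let $\ZZZ$ be the family of all proper linked subsets of its terms.

\begin{claim}
$\ZZZ$ is well-quasi-ordered.
\end{claim}
\begin{proof}
The members of $\ZZZ$ have order at most $d$, and $\ZZZ\subseteq\YYY$ by Lemma~\ref{lem:trans}. So if the claim fails, then by the choice of $d$ there is a bad sequence $(Z_j)$ of order exactly $d$ in $\ZZZ$. Let $Z_j$ be a proper linked subset of $Y_{n_j}$. Lemma~\ref{lem:route} gives $Z_j\preceq Y_{n_j}$. After discarding some initial terms, we may assume that $n=n_1$ is the least of the $n_j$. The sequence
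\[
Y_1,\dots,Y_{n-1},Z_1,Z_2,\dots
\]
is bad, because $Y_i\preceq Z_j$ with $i<n$ would give $Y_i\preceq Y_{n_j}$ with $i<n_j$. As $|Z_1|<|Y_n|$, this contradicts the choice of $Y_n$.
\end{proof}

By Lemma~\ref{lem:split}, each $Y_n$ that is not robust is the union of two disjoint members of $\ZZZ$. By Lemma~\ref{lem:glue} these terms form a well-quasi-ordered family, so there are only finitely many of them. Deleting them leaves the required critical sequence.
\end{proof}

\begin{theorem}\label{thm:pieces}
Every family of pieces of bounded order is well-quasi-ordered by $\preceq$.
\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{lem:critical} there is a critical sequence, and by Lemma~\ref{lem:3k} every critical sequence has order at most $3k$. Let $(X_i)$ be a critical sequence whose order $d$ is \emph{as large as possible}. Let $\ZZZ$ be the well-quasi-ordered family of proper linked subsets of its terms. By Observation~\ref{obs:single} we may delete finitely many terms and assume that $|X_i|\ge2$ for all $i$.

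Let $B_i\subseteq X_i$ be given by Lemma~\ref{lem:key}, and put $A_i=X_i\setminus B_i$. Each $B_i$ has one vertex or belongs to $\ZZZ$, so the $B_i$ form a well-quasi-ordered family. Since $(X_i)$ is bad, Lemma~\ref{lem:glue} shows that the $A_i$ do not. Moreover $\delta(A_i)\le\delta(X_i)+\delta(B_i)\le6k$, as $X_i$ and $B_i$ are robust.

By Lemma~\ref{lem:critical} there is a critical sequence $(Y_j)$ each of whose terms is linked in some $A_i$. Its terms are robust, and by the choice of $d$ they have order at most $d$. So by Lemma~\ref{lem:key}(ii), a term $Y_j$ that is linked in $A_i$ is linked in $X_i$. It is a proper subset of $X_i$ because $B_i\ne\emptyset$. Hence $(Y_j)$ is a bad sequence in $\ZZZ$, a contradiction.
\end{proof}

\section{Ordering Knitworks and Eulerian Digraphs}\label{sec:final}

The pieces $V(G_i)$ have order $0$. By (E1), an embedding of $V(G_i)$ in $V(G_j)$ is a strong immersion of $G_i$ in $G_j$. So Theorem~\ref{thm:pieces}, applied to disjoint copies of the given knitworks, has the following consequence.

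\begin{theorem}\label{thm:plain}
Let $\Omega$ be a well-quasi-order, and let $G_1,G_2,\dots$ be plain $\Omega$-knitworks of carving width at most $k$. Then for some $i<j$ there is a strong immersion of $G_i$ in $G_j$ that satisfies \textup{(E1)} and \textup{(E3)} with $X=V(G_i)$ and $X'=V(G_j)$.
\end{theorem}

It remains to record root sets, partial maps and loops in the labels.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\GGG$ be a knitwork in the sequence. We turn its torso $G^*$ into a plain knitwork. Keep all given orderings and links, and order the edges at $x_i$ by $\pi(X_i)$. Where an ordering is still missing, choose one arbitrarily. Where a link is missing, use the free link. Give each vertex a new label $(c,z)$ as follows.
\begin{itemize}
\item At a vertex $v$ outside the root sets, the \emph{colour} $c$ records which of $\mu,\m,\Phi$ are defined at $v$. Let $z=\Phi(v)\in\Omega$ if this is defined, and $z=0\in\N$ otherwise.
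\item At $x_i$, fix an enumeration $u_1,\dots,u_s$ of $X_i$. The colour $c$ records $i$, $s$, and for each $p$ the number $a$ such that $u_a$ is an end of the $p$-th edge of $\pi(X_i)$. Let $z\in\N^{s\times s}$ be the matrix whose entry $(a,b)$ counts the edges from $u_a$ to $u_b$.
\end{itemize}
Put $(c,z)\le(c',z')$ if $c=c'$ and $z$ is at most $z'$ in $\Omega$, in $\N$ or entrywise, as appropriate. Since $|X_i|\le k$ and $\delta(X_i)\le k$, there are finitely many colours. So the new labels are well-quasi-ordered by Observation~\ref{obs:wqo}.

Theorem~\ref{thm:plain} yields a term $\HHH$ of the sequence, a later term $\GGG$, and a strong immersion $\gamma$ of $H^*$ in $G^*$ that satisfies (E1) and (E3). We use the notation of Definition~\ref{def:imm}. Because colours are preserved, $\gamma$ sends the contraction of $A_i$ to $x_i$, we have $|A_i|=|X_i|$, and non-root vertices go to non-root vertices.

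Now undo the contractions. Send the $a$-th vertex of $A_i$ to the $a$-th vertex of $X_i$. Send the edges inside $A_i$ injectively to edges inside $X_i$ with the corresponding ends, which is possible because the matrices are comparable. No $x_i$ is an internal vertex of a trail of $\gamma$, so all these trails remain trails in $G$. If $e$ is the $p$-th edge of $\pi(A_i)$, then by (E1) the trail $\gamma(e)$ starts or ends with the $p$-th edge of $\pi(X_i)$. As the colours agree, that edge meets $X_i$ in the image of the end of $e$ in $A_i$. So we have extended $\gamma$ to a strong immersion of $H$ in $G$.

All other edges of $\rho(X_i)$ lie on the trails of the other edges of $\rho(A_i)$, and this completes (K1). The new labels give (K2) and (K6), and (E1) gives (K3) and (K5). Finally, by (K2), a vertex of $\dom(\m)\setminus\gamma(\dom(\n))$ is not in $\gamma(V(H))$, so (E3) gives (K4).
\end{proof}

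\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Consider a sequence of Eulerian digraphs of carving width at most $k$. Delete all loops, and label each vertex by the number of loops it had, with $\Omega=(\N,\le)$. Add arbitrary orderings and free links. Theorem~\ref{thm:plain} gives a strong immersion $\gamma$ of one of these loopless digraphs in a later one, such that $\gamma(v)$ had at least as many loops as $v$. Extend $\gamma$ by sending the loops at $v$ injectively to loops at $\gamma(v)$.
\end{proof}

Theorem~\ref{thm:intro2} follows by the result of \cite{Bie90} quoted in the introduction.

\paragraph{The Role of Well-linkedness.}
Apart from ensuring that links are non-empty, well-linkedness is used only to choose the matchings $M_w$ in Lemma~\ref{lem:route}. The example at the end of \cite[Section~6]{CKK26} shows that Theorem~\ref{thm:main} fails without it.

\end{document}
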